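\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\tr{\mathrm{tr}}
\def\one{\mathbf{1}}
\def\U{\mathrm{U}}
\def\bk{\bar{\kappa}}
\def\mc{\widehat{\mathrm{IJ}}{}^{mc}}
\def\ex{\widehat{\mathrm{IJ}}{}^{ex}}
\def\pt{\widehat{\mathrm{IJ}}{}^{pt}}

\begin{document}

\title{\bf The Optimal Number of Base Learners for Estimating the Variance of a Subsampled Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinitesimal jackknife (IJ) is a standard estimate of the variance of an ensemble of $N$ base learners, each fit to $k$ out of $n$ observations. Let $\kappa\ge1$ be the ratio of the variance of a base learner to that of its linear part. The consistency theorem of Peng, Mentch and Stefanski requires $k(\kappa-1)/n\to0$ and $N\gg\kappa n$. We determine how many base learners are actually needed. With second moments and a Lindeberg condition, the bias-corrected IJ is consistent once $N\gg\kappa(\sqrt n+n/k)$, and this order is optimal. With bounded kurtosis, uniformly consistent estimation from independent subsamples is possible if and only if $N\gg\kappa\sqrt n$. If the subsamples may be designed in advance, it is possible if and only if $N\gg\kappa\min\{k,\log^4\kappa\}$, a threshold that does not involve $n$. We also show that no estimator can dispense with the condition on $k(\kappa-1)/n$. As a consequence of the upper bounds, the variance of an ensemble can be estimated at a vanishing fraction of the cost of building it.
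\end{abstract}

\section{Introduction}

A subsampled ensemble fits a base learner to $N$ subsets of size $k$ from a sample $X_1,\dots,X_n$ and averages the results. Random forests are the best known example. Such averages are incomplete U-statistics with a randomized kernel of growing order, and they are asymptotically normal when they are close to linear \cite{MH,WA,PCM}. A confidence interval also needs an estimate of the variance. Since the expensive step is fitting base learners, it is natural to ask how many fits that estimate requires.

The infinitesimal jackknife (IJ) of Efron \cite{Efron} reuses the fits already in the ensemble. Wager, Hastie and Efron \cite{WHE} identified its Monte Carlo bias and proposed a correction intended for $N$ of order $n$; see also \cite{ZMH}. Other methods arrange the subsamples to overlap in a prescribed way \cite{SL,MH,ATW,XZS}. Among these, Xu, Zhu and Shao \cite{XZS} prove ratio consistency for the version that uses all subsamples, when $k=o(\sqrt n)$. RoyChowdhury and Lam \cite{RL} avoid variance estimation and obtain valid intervals when $k=o(n^{1/4})$ and $N\gg n/k$.

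The work closest to ours is that of Peng, Mentch and Stefanski \cite{PMS}. Let $\kappa$ be the variance of one base learner divided by the variance of its H\'ajek projection. Their Theorem 7 gives ratio consistency of the IJ when $k(\kappa-1)/n\to0$, under a condition on $N$ that entails $N\gg\kappa n$. They infer that a forest of $O(n)$ trees cannot supply its own variance, and that the variance costs more to compute than the ensemble. Juergens \cite{Juergens} obtains the corresponding result for the jackknife under the same condition on $N$. Li \cite{Li} treats the bias-corrected IJ for asymptotically linear base learners and $N\gg n$.

In this paper we find the exact order of the number of fits. For ordinary independent subsamples and bounded kurtosis it is $\kappa\sqrt n$, and the bias-corrected IJ attains it. Without fourth moments it is $\kappa(\sqrt n+n/k)$. For subsamples that are designed in advance, again with bounded kurtosis, it falls to
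\[
\kappa\min\{k,\log^4\kappa\},
\]
and a new extrapolated form of the IJ attains the logarithmic term. Each upper bound is matched by a lower bound over all estimators, and the last one over all designs as well. We further show that the linearity condition of \cite{PMS} is necessary for uniform consistency, however many fits are available.

Two of our ideas have precedents in other settings. A square-root threshold, reached by deleting the diagonal of a quadratic form, is known for the explained variance in high-dimensional regression \cite{Dicker,VG,KV}. The linear part of a function on the Boolean cube can be measured from correlated inputs at a cost free of the dimension \cite{MORS}, and Saunshi et al.\ \cite{SGBA} apply this, with polynomial fitting, to models trained on random subsets. Our use of Chebyshev polynomials also follows a long practice in functional estimation; see, for example, \cite{WY}. The main new argument is the lower bound for arbitrary designs.

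Section 2 gives the background. Section 3 treats independent subsamples and Section 4 treats designed subsamples. Section 5 states the main theorem, which gives necessary and sufficient conditions in both cases. All proofs are in the appendices.

\section{Background on U-statistics and the IJ}

Let $X_1,\dots,X_n$ be i.i.d.\ from $\mathrm P$. Let $s(x_1,\dots,x_k;\omega)$ be a square-integrable kernel, symmetric in the $x_i$, where $\omega$ is auxiliary randomness. The quantities $\mathrm P$, $s$, $k$ and $N$ may all depend on $n$, and $a\gg b$ means $a/b\to\infty$. Given $k$-subsets $S_1,\dots,S_N$ of $[n]=\{1,\dots,n\}$, the base learners and their average are
\[
s_b=s(X_{S_b};\omega_b),\qquad \bar s=\frac1N\sum_{b=1}^N s_b,
\]
with i.i.d.\ $\omega_b$. A \emph{design} is a choice of $S_1,\dots,S_N$, possibly random, that is independent of the data and the $\omega_b$. We speak of \emph{independent subsamples} when the $S_b$ are i.i.d.\ and uniform. We write $\E_*$ for expectation given the data, and $\U$ for the infinite ensemble, which is the average of $\E_\omega s(X_S;\omega)$ over all $k$-subsets $S$.

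With $\theta=\E[s]$, the H-decomposition \cite{Hoeffding} reads
\[
\E_\omega s(X_S;\omega)=\theta+\sum_{\emptyset\ne T\subset S}s^{|T|}(X_T),
\]
where the terms $s^{|T|}(X_T)$ are centered and uncorrelated. Put $g=s^1$, $\zeta_1=\V(g(X_1))$, $\zeta_k=\V(s)$ and $\sigma_j^2=\binom kj\V(s^j)$, so that $\sigma_1^2=k\zeta_1$ and $\sum_j\sigma_j^2\le\zeta_k$. We assume $\zeta_1>0$ and set
\[
p=\frac kn,\qquad q=1-p,\qquad \kappa=\frac{\zeta_k}{k\zeta_1},\qquad \tau=\frac{k^2}{n}\zeta_1=\frac{p\zeta_k}{\kappa}.
\]
Let $p_j=\binom kj/\binom nj\le p^j$. Then
\begin{equation}\label{varU}
\V(\U)=\sum_{j=1}^k p_j\sigma_j^2\le p\zeta_k,\qquad 1\le\frac{\V(\U)}{\tau}\le1+p(\kappa-1),
\end{equation}
and for independent subsamples,
\begin{equation}\label{varbar}
\V(\bar s)=\V(\U)+\frac{\zeta_k-\V(\U)}{N}.
\end{equation}

Let $w_{bi}=\one\{i\in S_b\}$. For independent subsamples the ideal IJ estimate is $\sum_i\cov_*^2(s_1,w_{1i})$, which is called the pseudo-IJ in \cite{PMS}. Its consistency rests on two conditions:
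\begin{gather}
p(\kappa-1)\to0,\tag{A1}\label{A1}\\
\E\big[g(X_1)^2\one\{g(X_1)^2>\epsilon n\zeta_1\}\big]/\zeta_1\to0\quad\text{for every }\epsilon>0.\tag{A2}\label{A2}
\end{gather}
Theorem 7 of \cite{PMS} assumes \eqref{A1}, bounded $\theta$ and $\zeta_k$, and $n/(Nk\zeta_1)\to0$. These assumptions imply $N\gg\kappa n$.

\begin{remark}
The Lindeberg condition \eqref{A2} is not listed in \cite{PMS}, but the proof there uses the law of large numbers for $g(X_i)^2$ that it provides. A stronger moment condition is made explicit in \cite{Juergens}. Some such condition is needed. For uniform data on $[0,1]$ and $s=\sqrt{n/k}\sum_i\one\{x_i\le1/n\}$ we have $\kappa=1$, and yet every base learner equals zero with probability tending to $e^{-1}$.
\end{remark}

\section{The Bias-Corrected IJ for Independent Subsamples}

The Monte Carlo version of the IJ is a quadratic form in the $s_b-\bar s$. For $p$ bounded away from one, its diagonal has mean of order $k\zeta_k/N=\tau\kappa n/N$, which explains the requirement $N\gg\kappa n$. We therefore remove the diagonal.

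\begin{definition}
The bias-corrected IJ is
\[
\mc=\frac{1}{q^2N(N-1)}\sum_{a\ne b}(s_a-\bar s)(s_b-\bar s)\Big(|S_a\cap S_b|-\frac{k^2}{n}\Big).
\]
\end{definition}

This estimator is not new. It is the subsampling analogue of the bootstrap correction in \cite{PMS}, which refines that of \cite{WHE}, and it appears in \cite{Li} up to a factor tending to one. The next theorem shows that it needs far fewer fits than was known.

\begin{theorem}\label{thm:mc}
Let the subsamples be independent. Assume $\limsup p<1$, \eqref{A1} and \eqref{A2}. Then $\mc/\V(\U)\xrightarrow{p}1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $N\gg\kappa(\sqrt n+n/k)$;
\item[(b)] $N\gg\kappa\sqrt n$ and $\E(s-\theta)^4=O(\zeta_k^2)$.
\end{enumerate}
In case (a) we also have $\V(\bar s)/\V(\U)\to1$ and $(\bar s-\theta)/(\mc)^{1/2}\xrightarrow{d}\mathcal N(0,1)$.
\end{theorem}

The proof is in Appendix \ref{app:mc}. Case (a) uses no moment beyond the second. By \eqref{varbar}, its requirement $N\gg\kappa n/k$ says only that the Monte Carlo variance of the ensemble is negligible. In particular, if $\kappa=o(\min\{k,\sqrt n\})$, then a forest of $o(n)$ trees can supply a consistent estimate of its own variance.

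\begin{remark}
In \cite{PMS} each subset is selected independently with probability $N/\binom nk$. Given the number selected, this is our scheme conditioned on having no repeated subset. The two convergence statements in Theorem \ref{thm:mc} therefore carry over when $N^2=o\big(\binom nk\big)$. Since \eqref{A1} gives $\kappa=o(n)$, this covers the whole new range $N=O(\kappa n)$ for $k\ge4$.
\end{remark}

\section{The Extrapolated IJ for Designed Subsamples}

\subsection{Two Designs}

The IJ differentiates an ensemble in the direction of each of the $n$ observations. We can instead differentiate in the direction of a few blocks of $k$ observations. Each such derivative is close to the sum of $g$ over the block, and so has variance close to $k\zeta_1$.

Let $k\le n/8$, and choose positive integers $G$ and $m$ with $Gk\le n/2$. Both designs below use $N=2Gm$ fits. Let $R$ consist of the last $\lceil n/2\rceil$ indices, and let $B_1,\dots,B_G$ be disjoint $k$-subsets of $[n]\setminus R$. All random choices below are made independently.

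\medskip
\noindent\textbf{Design 1: Extrapolation.}
To draw a subsample \emph{at level $x$} from block $B_t$, keep each element of $B_t$ with probability $x$, and fill up to size $k$ with a uniform subset of $R$. The conditional mean of the resulting base learner is a polynomial in $x$, and we want its derivative at zero.

Put $L=\lceil\log_2N\rceil$ and $x_l=\{1-\cos(l\pi/L)\}/4$ for $l=0,\dots,L$. Let $\mu_l$ be the derivative at zero of the $l$th Lagrange polynomial for these nodes. Then
\begin{equation}\label{diff}
\sum_l\mu_lf(x_l)=f'(0)\quad\text{whenever }\deg f\le L,\qquad \sum_{l\text{ odd}}|\mu_l|=\sum_{l\text{ even}}|\mu_l|=2L^2.
\end{equation}
For the second statement, note that $\mu_l$ has sign $(-1)^{l-1}$ by the product formula for Lagrange polynomials. Then apply the first statement to $f=1$ and to the Chebyshev polynomial $f(x)=T_L(1-4x)$, for which $f(x_l)=(-1)^l$ and $f'(0)=-4L^2$.

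Draw an odd $l$ with probability $|\mu_l|/(2L^2)$ and fit a base learner $s^+$ at level $x_l$ from $B_t$. Do the same with an even $l$ to obtain $s^-$. Let $D_t$ be the average of $m$ independent repetitions of $2L^2(s^+-s^-)$, and define
\[
\ex=\frac pG\sum_{t=1}^GD_t^2.
\]

\noindent\textbf{Design 2: Single points.}
For very small $k$, a variant of the fixed-point scheme of \cite{MH} is cheaper. For $t=1,\dots,G$, fit $s^+$ to $X_t$ together with a uniform $(k-1)$-subset of $R$, and fit $s^-$ to a uniform $k$-subset of $R$. Let $D_t$ be the average of $m$ repetitions of $\sqrt k\,(s^+-s^-)$, and define $\pt=(p/G)\sum_tD_t^2$.

\subsection{Consistency}

\begin{theorem}\label{thm:ex}
Let $\beta=\E[g(X_1)^4]/\zeta_1^2$. There is an absolute constant $C$ such that
\begin{align*}
\E\Big(\sqrt{\ex/\tau}-1\Big)^2&\le C\Big\{\frac{1+\beta/k}{G}+p\kappa+\frac{\kappa G\log^4N}{N}\Big\},\\
\E\Big(\sqrt{\pt/\tau}-1\Big)^2&\le C\Big\{\frac{\beta}{G}+p\kappa+\frac{\kappa Gk}{N}\Big\}.
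\end{align*}
\end{theorem}

The proof is in Appendix \ref{app:ex}. Suppose that $p\kappa\to0$, $\beta=O(k)$ and $N/\log^4N\gg\kappa$. Then $\ex$ is ratio consistent if $G\to\infty$ slowly enough. The condition $\beta=O(k)$ allows $g$ to be concentrated on a set of probability $1/k$, as it is for nearest-neighbor rules.

\begin{corollary}\label{cor}
Assume $p\kappa\to0$, $\beta=O(k)$ and $\E(s-\theta)^4=O(\zeta_k^2)$. Let $\bar s$ be built from $N$ independent subsamples, where $N\to\infty$ at any rate, and let $\hat\zeta_k$ be the sample variance of its base learners. One can choose $G$ and $m$, depending only on $n$, $k$ and $N$, so that $\ex$ uses $o(N)$ further fits and $\hat V=\ex+\hat\zeta_k/N$ satisfies
\[
\hat V/\V(\bar s)\xrightarrow{p}1,\qquad (\bar s-\theta)/\hat V^{1/2}\xrightarrow{d}\mathcal N(0,1).
\]
\end{corollary}

\begin{remark}
Wager and Athey \cite{WA} obtain $\kappa=O(\log^dk)$ for honest regular trees in $d$ dimensions. Take $\kappa$ of this order and $k=n^{\alpha}$ with $1/2\le\alpha<1$. Subject to the respective moment conditions, the number of trees needed is of order $n\log^dn$ in \cite{PMS}, $\sqrt n\log^dn$ in Theorem \ref{thm:mc}, and $(\log n)^d(\log\log n)^4$ in Theorem \ref{thm:ex}.
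\end{remark}

\section{The Optimal Number of Base Learners}

Fix a constant $K\ge15$ and a sequence $\bk=\bk_n\ge2$. Let $\mathcal K_n$ be the class of pairs $(\mathrm P,s)$, with real-valued data and $s$ of order $k$, such that
\[
\kappa\le\bk,\qquad \E(s-\theta)^4\le K\zeta_k^2,\qquad \E[g(X_1)^4]\le K\zeta_1^2.
\]
An \emph{estimator} is any function $\hat V$ of the data, the subsamples and the values $s_1,\dots,s_N$. It is \emph{uniformly consistent} if $\sup_{\mathcal K_n}\P(|\hat V/\V(\U)-1|>\epsilon)\to0$ for every $\epsilon>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$, and put $\ell=\min\{k,\log^4\bk\}$.
\begin{enumerate}
\item[(a)] With independent subsamples, a uniformly consistent estimator exists if and only if
\[
k\bk/n\to0\quad\text{and}\quad N\gg\bk\sqrt n.
\]
\item[(b)] A design admitting a uniformly consistent estimator exists if and only if
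\[
k\bk/n\to0\quad\text{and}\quad N\gg\bk\,\ell.
\]
\item[(c)] If each $S_b$ may be chosen after seeing the data and $s_1,\dots,s_{b-1}$, then uniform consistency still requires $k\bk/n\to0$ and $N\gg\bk\sqrt\ell$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:lower}. The fourth power of the logarithm arises as follows. A linear part carrying a fraction $1/\bk$ of the variance must be separated from interactions of all orders up to about $\log\bk$. Differentiating a polynomial of that degree at an endpoint multiplies the noise by $\log^2\bk$, and hence the number of fits by $\log^4\bk$. The lower bound shows that no pattern of overlaps avoids this loss.

Part (a) shows that the term $\kappa\sqrt n$ in Theorem \ref{thm:mc} cannot be improved. The other term in Theorem \ref{thm:mc}(a) cannot be improved either, even by changing the design.

\begin{proposition}\label{prop}
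Suppose $p\bk\to0$ and $N=o(\bk n/k)$. For every design and estimator there is a sequence $(\mathrm P,s)$ satisfying $\kappa\le\bk$, \eqref{A1} and \eqref{A2} along which $\hat V/\V(\U)$ does not tend to one in probability.
\end{proposition}

\section{Discussion}

The cost of estimating the variance of an ensemble depends on how the subsamples are chosen. With independent subsamples it grows like $\sqrt n$. With a suitable design and bounded kurtosis it is governed by the nonlinearity of the base learner, and Corollary \ref{cor} makes it negligible beside the cost of the ensemble.

It was asked in \cite{PMS} whether estimates of the higher-order terms in \eqref{varU} could help when \eqref{A1} fails. Theorem \ref{thm:main} shows that they cannot restore uniform consistency over $\mathcal K_n$, although they may help for particular kernels.

We have not determined the exact threshold when subsamples are chosen sequentially. By parts (b) and (c), it lies between $\bk\sqrt\ell$ and $\bk\ell$, which differ by a factor of at most $\log^2\bk$.

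\appendix

\section{Proofs for Independent Subsamples}\label{app:mc}

Throughout the appendices, $C$ denotes a constant that may change from line to line, and $\|\cdot\|_F$ is the Frobenius norm. For $S\subset[n]$, let $A(S)\in\R^n$ have coordinates $\one\{i\in S\}-p$. The following lemma takes the place of a fourth moment assumption.

\begin{lemma}\label{lem:hw}
Let $\nu$ be a measure of mass at most one on the $k$-subsets of $[n]$, with density at most $n^4$ with respect to the uniform distribution. Then $\|\int AA^T\,d\nu\|_F\le C(1+k/\sqrt n)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of a set that contains each index independently with probability $p$. A binomial$(n,p)$ variable has mode $k$, so $\pi(|S|=k)\ge1/(n+1)$. Adding a multiple of $\pi$ to $\nu$ gives a probability measure $\nu'\ge\nu$ with $d\nu'/d\pi\le3n^5$.

Put $\lambda=\log(e/p)$. Then $\E_\pi e^{\lambda A_i^2}\le pe^\lambda+e^{\lambda p^2}\le2e$, and so $\E_\pi e^{\lambda A_i^2/3}\le2$. For independent centered coordinates satisfying this bound, the Hanson--Wright inequality \cite{RV} gives, for every matrix $H$ with $\|H\|_F=1$,
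\[
\pi\big(|A^THA-pq\,\tr H|>t\big)\le2\exp\{-c\min(\lambda^2t^2,\lambda t)\},
\]
where $c>0$ is absolute. Hence $\E_\pi\exp\{(c/2)\lambda|A^THA-pq\,\tr H|\}\le C$. Jensen's inequality under $\nu'$ now yields
\[
\int|A^THA|\,d\nu\le pq|\tr H|+\frac{2\log(3Cn^5)}{c\lambda}\le\frac{k}{\sqrt n}+\frac{C\log n}{\lambda}.
\]
If $k\le n^{3/4}$, then $(\log n)/\lambda\le4$. Otherwise $(\log n)/\lambda\le\log n\le Ck/\sqrt n$. Take the supremum over $H$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:mc}:}
Write $A_b=A(S_b)$, $y_b=s_b-\U$, $v=\E_*[y_1^2]$ and $c=\E_*[y_1A_1]$. Then $\E[v]\le\zeta_k$ and $\|A_b\|^2\le k$. For $a\ne b$ and given $S_a$, the variable $\langle A_a,A_b\rangle=|S_a\cap S_b|-k^2/n$ is a centered hypergeometric variable with variance
\[
d^2=\frac{k^2q^2}{n-1}\le\frac{k^2}{n}.
\]
In both cases of the theorem,
\begin{equation}\label{small}
\zeta_kd/N\le\tau\kappa\sqrt n/N=o(\tau).
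\end{equation}

\emph{Step 1: the ideal IJ.} This step follows \cite{PMS}. Let $|T|=j$. The $i$th coordinate of $\E_*[\one\{T\subset S_1\}A_1]$ is $qp_j$ for $i\in T$ and $-qp_j\,j/(n-j)$ for $i\notin T$. Substitute the H-decomposition into $c/q$. The terms with $j=1$ give the vector with coordinates
\[
\frac{pn}{n-1}\{g(X_i)-\bar g\},\qquad \bar g=\frac1n\sum_ig(X_i).
\]
By \eqref{A2}, $\sum_ig(X_i)^2/(n\zeta_1)\xrightarrow{p}1$, and also $\E[\bar g^2]=\zeta_1/n$. So this vector has squared norm $\tau(1+o_p(1))$. The sum of the other terms has expected squared norm
\[
\sum_{j\ge2}\frac{jn}{n-j}p_j\sigma_j^2\le\frac1q\Big(\sup_{j\ge2}jp^{j-2}\Big)\,p(\kappa-1)\,\tau=o(\tau).
\]
Therefore $\|c\|^2/(q^2\tau)\xrightarrow{p}1$.

\emph{Step 2: centering.} Let $J$, $J_1$ and $J_0$ be the averages over $a\ne b$ of $y_ay_b\langle A_a,A_b\rangle$, $y_a\langle A_a,A_b\rangle$ and $\langle A_a,A_b\rangle$. With $\bar y=\bar s-\U$,
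\[
q^2\,\mc=J-2\bar yJ_1+\bar y^2J_0.
\]
Given the data, $J_1$ and $J_0$ are centered U-statistics of order two. Thus $\E_*J_1^2\le2vd^2/N$ and $\E_*J_0^2\le2d^2/N$, while $\E_*\bar y^2=v/N$. By \eqref{small}, $q^2\mc=J+o_p(\tau)$.

\emph{Step 3: Monte Carlo error.} Put $\Omega=\E_*[y_1^2A_1A_1^T]$. Then $\E_*J=\|c\|^2$, and the variance formula for U-statistics of order two gives
\begin{equation}\label{varJ}
\V_*(J)\le\frac{4\|c\|^2\|\Omega\|_F}{N}+\frac{2\|\Omega\|_F^2}{N(N-1)}.
\end{equation}
So $J=\|c\|^2+o_p(\tau)$ whenever $\|\Omega\|_F/N=o_p(\tau)$. In case (b) this follows from \eqref{small}, because
\[
\|\Omega\|_F^2=\E_*[y_1^2y_2^2\langle A_1,A_2\rangle^2]\le\E_*[y_1^4\langle A_1,A_2\rangle^2]=d^2\,\E_*[y_1^4]=O_p(d^2\zeta_k^2).
\]

In case (a), recall that $\kappa=o(n)$. If $N>n^3$, then $\|\Omega\|_F/N\le kv/N=O_p(\tau\kappa n/N)=o_p(\tau)$. If $N\le n^3$, replace each $y_b$ by $y_b\one\{y_b^2\le n^4v\}$, and denote the resulting quantities by $\tilde J$, $\tilde c$ and $\tilde\Omega$. By Markov's inequality, $\P(\tilde J\ne J)\le N/n^4\to0$. Also $\|\tilde c-c\|^2\le kv/n^4=o_p(\tau)$. If $v>0$, apply Lemma \ref{lem:hw} to $\nu(S)=\E_*[y_1^2\one\{y_1^2\le n^4v,\,S_1=S\}]/v$ to get
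\[
\frac{\|\tilde\Omega\|_F}{N}\le\frac{Cv(1+k/\sqrt n)}{N}=O_p\Big(\tau\,\frac{\kappa(n/k+\sqrt n)}{N}\Big)=o_p(\tau).
\]
The same bound is trivial if $v=0$. Applying \eqref{varJ} to $\tilde J$ again gives $J=\|c\|^2+o_p(\tau)$. Together with Steps 1 and 2 and \eqref{varU}, this proves consistency.

Finally, in case (a) we have $\zeta_k/N=o(\tau)$, so $\V(\bar s)=\tau(1+o(1))$ by \eqref{varbar}. The H\'ajek projection $p\sum_ig(X_i)$ of $\bar s-\theta$ has variance $\tau$ and is asymptotically normal by \eqref{A2}. The remainder has variance $o(\tau)$, and the last claim follows. \hfill$\blacksquare$

\section{Proofs for Designed Subsamples}\label{app:ex}

\noindent\textbf{Proof of Theorem \ref{thm:ex}:}
Consider Design 1, fix a block $B=B_t$, and write $(u)_b$ for the falling factorial. Let $T$ consist of $a$ elements of $B$ and $b$ elements of $R$. At level $x$, given that those $a$ elements are kept, the number of elements drawn from $R$ is binomial$(k-a,1-x)$. Therefore
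\[
\P(T\subset S)=x^a(1-x)^b\,\frac{(k-a)_b}{(|R|)_b}.
\]
For $1\le j=a+b\le k$, define
\[
H_{a,b}=\frac{(k-a)_b}{(|R|)_b}\sum_Ts^j(X_T),\qquad \lambda_{a,b}=\sum_l\mu_lx_l^a(1-x_l)^b,
\]
where the first sum is over all such $T$. Then $\E_*D_t=\sum_{a,b}\lambda_{a,b}H_{a,b}$ and $H_{1,0}=\sum_{i\in B}g(X_i)$. The $H_{a,b}$ are centered and uncorrelated, and counting the sets $T$ gives
\[
\E[H_{a,b}^2]=\binom ja\frac{(k-a)_b}{(|R|)_b}\,\sigma_j^2\le\binom ja(2p)^b\sigma_j^2.
\]
For $j\le L$, \eqref{diff} gives $\lambda_{0,j}=-j$, $\lambda_{1,j-1}=1$, and $\lambda_{a,b}=0$ when $a\ge2$. For $j>L$, we use $|\lambda_{a,b}|\le4L^22^{-a}$, which holds because $x_l\le1/2$. Since $2p\le1/4$,
\begin{align*}
\E(\E_*D_t-H_{1,0})^2&\le\sum_{j\ge1}j^2(2p)^j\sigma_j^2+\sum_{j\ge2}j(2p)^{j-1}\sigma_j^2+16L^4\sum_{j>L}\Big(\frac14+2p\Big)^j\sigma_j^2\\
&\le C(p+L^42^{-L})\zeta_k.
\end{align*}
Every base learner has unconditional mean $\theta$ and variance $\zeta_k$, so $\E[\V_*(D_t)]\le16L^4\zeta_k/m$. As $2^{-L}\le1/m=2G/N$,
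\begin{equation}\label{Derr}
\frac{\E(D_t-H_{1,0})^2}{\sigma_1^2}\le C\kappa\Big(p+\frac{G\log^4N}{N}\Big).
\end{equation}
Let $Z$ be the average of $H_{1,0}^2/\sigma_1^2$ over the $G$ disjoint blocks. Then $\E Z=1$ and
\[
\E(\sqrt Z-1)^2\le\V(Z)\le(3+\beta/k)/G.
\]
By the triangle inequality in $\R^G$, $\E\{(\ex/\tau)^{1/2}-\sqrt Z\}^2$ is at most the left side of \eqref{Derr}. This proves the first bound.

For Design 2, since $(k-1)_j/(k)_j=1-j/k$,
\[
\frac{\E_*D_t}{\sqrt k}=g(X_t)+\sum_{j\ge2}\frac{(k-1)_{j-1}}{(|R|)_{j-1}}\sum_{T\subset R,\,|T|=j-1}s^j(X_t,X_T)-\sum_{j\ge1}\frac jkH_{0,j}.
\]
The $j$th term of the first sum has second moment at most $(j/k)(2p)^{j-1}\sigma_j^2$. It follows that $\E\{\E_*D_t-\sqrt k\,g(X_t)\}^2\le Cp\zeta_k$. Also $\E[\V_*(D_t)]\le4k\zeta_k/m$. Conclude as before, now with $Z=\sum_tg(X_t)^2/(G\zeta_1)$ and $\V(Z)\le\beta/G$. \hfill$\blacksquare$

\bigskip
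\noindent\textbf{Proof of Corollary \ref{cor}:}
Let $\eta=\max\{p,1/N\}\to0$, $G=\lceil\eta^{-1/4}\rceil$ and $m=\lceil N\eta^{1/2}\rceil$. Then $2Gm=o(N)$, $Gk=o(n)$ and $G\le m\le N$. Theorem \ref{thm:ex}, applied with $2Gm$ fits, gives
\[
\E\big\{(\ex)^{1/2}-\tau^{1/2}\big\}^2\le o(\tau)+Cp\zeta_k(\log^4m)/m.
\]
If $m\le\eta^{-2}$, the last term is at most $C\eta^{1/2}\log^4(1/\eta)\,\zeta_k/N=o(\zeta_k/N)$. If $m>\eta^{-2}$, then $\eta=p$ and eventually $\kappa\le1/p<\sqrt m$, so that term is at most $C\tau(\log^4m)/\sqrt m=o(\tau)$. Hence $\ex=\tau+o_p(\tau+\zeta_k/N)$.

Apply \eqref{varU} and \eqref{varbar} to the kernels $s$ and $(s-\theta)^2$. Their complete and incomplete averages have variances $O(\eta\zeta_k)$ and $O(\eta\zeta_k^2)$ respectively. So $\hat\zeta_k/\zeta_k\xrightarrow{p}1$ and $v/\zeta_k\xrightarrow{p}1$, with $v$ and $y_1$ as in Appendix \ref{app:mc}. Since $\V(\bar s)\sim\tau+\zeta_k/N$, the first claim follows.

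Next, $\beta/n\to0$ implies \eqref{A2}, so $(\U-\theta)/\sqrt\tau\xrightarrow{d}\mathcal N(0,1)$. Because $\E_*[y_1^4]/(Nv^2)\xrightarrow{p}0$, Lyapunov's theorem shows that the law of $(\bar s-\U)\sqrt{N/\zeta_k}$ given the data tends to $\mathcal N(0,1)$ in probability. The two variables therefore converge jointly to independent standard normals, which gives the second claim. \hfill$\blacksquare$

\section{Proofs of Optimality}\label{app:lower}

\subsection*{Reduction to a Gaussian Experiment}

For subsamples $S_1,\dots,S_N$, let $W=(w_{bi})$ be the $N\times n$ incidence matrix. Let $\Gamma_j$ be the $N\times N$ matrix with entries $\binom{|S_a\cap S_b|}{j}/\binom kj$. Thus $\Gamma_0$ is the matrix of ones and $\Gamma_1=WW^T/k$.

Fix $\alpha_0,\dots,\alpha_k\ge0$ with $\alpha_1>0$, and fix $\rho>0$. Let $\mathrm P$ be uniform on $[M]$. We put a prior on kernels by drawing i.i.d.\ standard normal variables $\gamma_T$ for $T\subset[M]$ and setting
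\begin{equation}\label{prior}
s(x_1,\dots,x_k;\omega)=\sqrt\rho\,\omega+\sum_{T\subset\{x_1,\dots,x_k\}}\Big\{\alpha_{|T|}\Big/\binom{k}{|T|}\Big\}^{1/2}\gamma_T,\qquad\omega\sim\mathcal N(0,1).
\end{equation}
Given any distinct values of $X_1,\dots,X_n$, the base learners on fixed subsamples are, after averaging over the prior, centered Gaussian with covariance
\begin{equation}\label{gauss}
\rho I+\sum_{j=0}^k\alpha_j\Gamma_j.
\end{equation}

\begin{lemma}\label{lem:prior}
For fixed $n$ and $k$, as $M\to\infty$, the following hold in prior probability:
\[
\kappa\to\frac{\rho+\sum_{j\ge1}\alpha_j}{\alpha_1},\qquad \V(\U)\to\sum_{j\ge1}p_j\alpha_j,\qquad \frac{\E(s-\theta)^4}{\zeta_k^2}\to3,\qquad \frac{\E[g^4]}{\zeta_1^2}\to3.
\]
\end{lemma}

\begin{proof}
These quantities do not change when a constant is added to $s$, so take $\alpha_0=0$. Let $\Pi$ be a product of at most four base learners, not necessarily different, on fixed index sets of an i.i.d.\ sequence. Take two copies of $\Pi$ with the same $\gamma$ but independent data and $\omega$. With probability tending to one, all the observations involved are distinct. On that event the copies are independent, and each is a product of Gaussian variables with covariance \eqref{gauss}. Their moments given the data are bounded uniformly in $M$. Hence $\E[\Pi\mid\gamma]$ converges in $L^2$ to the corresponding Gaussian moment.

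In particular $\theta\to0$, and $\zeta_k$, $\V(\U)$ and $\E(s-\theta)^4$ converge to their Gaussian values. For $u\le4$, $\E[(g+\theta)^u]$ is the expected product of $u$ base learners whose index sets share one index and are otherwise disjoint. Their pairwise covariance in \eqref{gauss} is $\alpha_1/k$. So $\zeta_1\to\alpha_1/k$ and $\E[g^4]\to3(\alpha_1/k)^2$.
\end{proof}

We use the lemma as follows. Take two priors whose limiting values of $\kappa$ are below $\bk$, and whose limiting values of $\V(\U)$ have a ratio bounded away from one. Let $M$ grow fast enough with $n$. Then, with probability tending to one, the data are distinct and $(\mathrm P,s)\in\mathcal K_n$. A uniformly consistent estimator would test between the two Gaussian experiments \eqref{gauss} with both errors tending to zero. This is impossible if their Kullback--Leibler divergence stays bounded along a subsequence.

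If $\Sigma_0,\Sigma_1\succeq\Sigma\succ0$ and $\Delta=\Sigma_1-\Sigma_0$, then the two divergences between $\mathcal N(0,\Sigma_0)$ and $\mathcal N(0,\Sigma_1)$ have sum
\begin{equation}\label{KL}
\tfrac12\tr(\Sigma_0^{-1}\Delta\Sigma_1^{-1}\Delta)\le\tfrac12\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F^2.
\end{equation}

\subsection*{An Inequality for Arbitrary Designs}

The next lemma bounds the information that any design carries about the linear part when interactions up to order $r$ are present.

\begin{lemma}\label{lem:key}
Let $r$ be a positive odd integer with $r^4\le k$. For any $k$-subsets $S_1,\dots,S_N$, put $\Sigma=I+r^{-1}\sum_{j=2}^r\Gamma_j$ and $Q=W^T\Sigma^{-1}W/k$. Then
\[
\|Q\|_F\le\frac{16N}{r^4}+e^{9r}\sqrt N,\qquad \|Q\|_{\mathrm{op}}\le\frac{16N}{r^4}+e^{9r}.
\]
\end{lemma}

\begin{proof}
For each $i$ we construct a polynomial $\phi_i$ that has linear part $\one\{i\in S\}$ and yet is small on the design.

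\emph{Step 1: a norm on polynomials.} Every function $f$ on $\{S\subset[n]:|S|\le k\}$ has a unique expansion $f(S)=\sum_{T\subset S}\hat f(T)$. Its degree is the largest $|T|$ with $\hat f(T)\ne0$. Define
\[
\|f\|_\circ^2=\sum_{|T|\le k}\frac{k^{|T|}}{|T|!}\hat f(T)^2,\qquad \mathcal V=\{v\in[0,\infty)^n:\|v\|\le k^{-1/2}\}.
\]
For $v\in\mathcal V$ put $v(S)=\sum_{i\in S}v_i\in[0,1]$. The product $v(S)f(S)$ has coefficients
\[
v(T)\hat f(T)+\sum_{i\in T}v_i\hat f(T\setminus\{i\}).
\]
The first part has norm at most $\|f\|_\circ$. By the Cauchy--Schwarz inequality, the second has squared norm at most
\[
\sum_{T\ne\emptyset}\frac{k^{|T|}}{(|T|-1)!}\sum_{i\in T}v_i^2\hat f(T\setminus\{i\})^2\le k\|v\|^2\|f\|_\circ^2\le\|f\|_\circ^2.
\]
So multiplication by $v(\cdot)$ has operator norm at most 2.

\emph{Step 2: a damping polynomial.} Let
\[
\psi(t)=\frac{\sin(r\arcsin\sqrt t)}{r\sqrt t}.
\]
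This is a polynomial of degree $(r-1)/2$, and $t\psi(t)^2\le r^{-2}$ on $[0,1]$. If $0\le t\le r^{-2}$, then $r\sqrt t\le r\arcsin\sqrt t\le\pi/2$, so $\psi(t)\ge2/\pi>1/2$. The roots of $\psi$ are all positive, so its coefficients $\psi_j$ alternate in sign and
\[
\sum_j|\psi_j|2^j=\psi(-2)=\frac{\sinh(r\,\mathrm{arsinh}\sqrt2)}{r\sqrt2}\le4^r.
\]
Let $\mathcal C$ be the convex hull of the functions $S\mapsto\psi(v(S))$, $v\in\mathcal V$. It is compact. Every $\Psi\in\mathcal C$ has degree at most $(r-1)/2$. By Step 1, and because $v_i\le k^{-1/2}\le r^{-2}$, it also satisfies
\begin{equation}\label{Cprop}
\|\Psi f\|_\circ\le4^r\|f\|_\circ\ \text{ for all }f,\qquad \Psi(\{i\})\ge\tfrac12\ \text{ for all }i.
\end{equation}

\emph{Step 3: a minimax argument.} We claim that for any weights $\pi_b\ge0$ there is a $\Psi\in\mathcal C$ with
\begin{equation}\label{minimax}
\sum_{j=1}^n\Big(\sum_b\pi_b\Psi(S_b)^2w_{bj}\Big)^2\le\frac{k}{r^4}\Big(\sum_b\pi_b\Big)^2.
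\end{equation}
The function $(\Psi,v)\mapsto\sum_b\pi_b\Psi(S_b)^2v(S_b)$ on $\mathcal C\times\mathcal V$ is continuous, convex in $\Psi$ and linear in $v$. For each $v$, the choice $\Psi=\psi(v(\cdot))$ makes it at most $r^{-2}\sum_b\pi_b$. By the minimax theorem, a single $\Psi$ achieves this bound for all $v$. The maximum over $v$ equals $k^{-1/2}$ times the square root of the left side of \eqref{minimax}, which proves the claim.

\emph{Step 4: damping twice.} Let $\Psi_0$ be given by \eqref{minimax} with $\pi_b=1$. For each $i\in[n]$, let $\Psi_i$ be given by \eqref{minimax} with $\pi_b=\Psi_0(S_b)^2w_{bi}$. The matrix
\[
E_{ij}=\sum_b\Psi_0(S_b)^2\Psi_i(S_b)^2w_{bi}w_{bj}
\]
then satisfies
\[
\|E\|_F^2\le\frac k{r^4}\sum_i\Big(\sum_b\Psi_0(S_b)^2w_{bi}\Big)^2\le\frac{k^2N^2}{r^8}.
\]
Define
\[
\phi_i(S)=\one\{i\in S\}\,\frac{\Psi_0(S)\Psi_i(S)}{\Psi_0(\{i\})\Psi_i(\{i\})},\qquad \Phi=(\phi_i(S_b))_{b,i}.
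\]
By \eqref{Cprop} and $2|\Psi_i\Psi_j|\le\Psi_i^2+\Psi_j^2$, we have $|(\Phi^T\Phi)_{ij}|\le8(E_{ij}+E_{ji})$. Therefore
\begin{equation}\label{Phi}
\|\Phi^T\Phi\|_F/k\le16N/r^4.
\end{equation}
Moreover, $\phi_i$ has degree at most $r$, $\hat\phi_i(T)=0$ unless $i\in T$, and $\hat\phi_i(\{i\})=1$. By \eqref{Cprop}, $\|\phi_i\|_\circ\le4\cdot16^r\sqrt k$.

\emph{Step 5: conclusion.} We have $\Sigma=I+FF^T$, where $F_{b,T}=\{r\binom k{|T|}\}^{-1/2}\one\{T\subset S_b\}$ for $2\le|T|\le r$. For $z\in\R^n$, Step 4 gives
\[
Wz=\Phi z+F\eta,\qquad \eta_T=-\Big\{r\binom k{|T|}\Big\}^{1/2}\sum_{i\in T}z_i\hat\phi_i(T).
\]
By the Cauchy--Schwarz inequality and $\binom kj\le k^j/j!$,
\[
\|\eta\|^2\le r^2\sum_iz_i^2\|\phi_i\|_\circ^2\le16r^2\,256^rk\|z\|^2\le e^{9r}k\|z\|^2.
\]
The matrix $[I,F]^T\Sigma^{-1}[I,F]$ is an orthogonal projection, so $(Wz)^T\Sigma^{-1}Wz\le\|\Phi z\|^2+\|\eta\|^2$. Thus
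\[
0\preceq Q\preceq\Phi^T\Phi/k+e^{9r}I.
\]
With \eqref{Phi}, this bounds $\|Q\|_{\mathrm{op}}$. Multiplying by $Q$ and taking traces gives $\|Q\|_F^2\le16Nr^{-4}\|Q\|_F+e^{9r}\tr Q$. Finally, $\tr Q\le\sqrt N\|Q\|_F$, because $Q$ has rank at most $N$.
\end{proof}

\subsection*{The Main Theorem}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
\emph{Sufficiency.} Under the conditions in (a), every sequence of pairs from $\mathcal K_n$ satisfies the assumptions of Theorem \ref{thm:mc}(b). So $\mc$ is uniformly consistent.

For (b), write $N=t\bk\ell$ with $t\to\infty$. If $\ell=k$, use Design 2, for which $\bk k/N=1/t$. Otherwise use Design 1. In that case $\log N\le C\log t\,\log\bk$ eventually, so $\bk(\log^4N)/N\le C(\log^4t)/t$. Take $G=\lfloor\min\{t,1/p\}^{1/2}\rfloor$ and $m=\lfloor N/(2G)\rfloor$. The bounds in Theorem \ref{thm:ex} then tend to zero uniformly over $\mathcal K_n$, and \eqref{varU} completes the argument.

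\medskip
\emph{Necessity of $p\bk\to0$.} Suppose $p\bk\ge c>0$ along a subsequence, and put $h=2/c$. Let $X_i\sim\mathcal N(\mu,1)$, where $\mu=\sqrt{h/n}$ or $\mu=2\sqrt{h/n}$, and let $s=\binom k2^{-1}\sum_{i<j}x_ix_j$. Then $\sigma_1^2=4\mu^2/k$ and $\sigma_2^2=\binom k2^{-1}$, so
\[
\kappa\le1+\frac1{k\mu^2}\le1+\frac{\bk}2\le\bk.
\]
The variable $g(X_1)$ is Gaussian. After diagonalization, $s-\theta$ is a sum of independent terms $a(Z^2-1)+bZ$ with $Z$ standard normal. Each has fourth cumulant $48a^4+48a^2b^2\le12(2a^2+b^2)^2$, so $\E(s-\theta)^4\le15\zeta_k^2$. Both pairs therefore lie in $\mathcal K_n$.

Now $n^2\V(\U)$ tends to $4h+2$ for one pair and to $16h+2$ for the other. The divergence between the two laws of the data is $h/2$. The kernel is the same for both, so the base learners add no information, however they are chosen. Hence no estimator is uniformly consistent.

From now on assume $p\bk\to0$, and put $\delta=5/\bk$. Unspecified parameters $\alpha_j$ are zero.

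\medskip
\emph{Necessity in (a).} Compare the priors \eqref{prior} with
\[
(\alpha_0,\alpha_1,\rho)=(\delta p,\,2\delta,\,1+\delta q)\qquad\text{and}\qquad(\alpha_0,\alpha_1,\rho)=(0,\,3\delta,\,1).
\]
Their limiting values of $\kappa$ are at most $3/2+\bk/10<\bk$, and their limiting values of $\V(\U)$ have ratio $3/2$. Both covariance matrices dominate $I$. Their difference has zero diagonal and off-diagonal entries $\delta(|S_a\cap S_b|/k-p)$, each with second moment at most $\delta^2/n$. By \eqref{KL}, the divergence averaged over the subsamples is at most $\delta^2N^2/n$. This is bounded along any subsequence on which $N=O(\bk\sqrt n)$.

\medskip
\emph{Necessity in (b).} Let $r$ be the largest odd integer not exceeding $\max\{1,\ell^{1/4}/36\}$. Then
\begin{equation}\label{r}
r^4\le k,\qquad r\ge\ell^{1/4}/108,\qquad e^{9r}\le e^9\bk^{1/4}.
\end{equation}
Take $\rho=1$ and $\alpha_j=1/r$ for $2\le j\le r$, and compare $\alpha_1=\delta$ with $\alpha_1=2\delta$. The limiting values of $\kappa$ are at most $1+2\bk/5<\bk$. The limiting values of $\V(\U)$ lie in $[p\alpha_1,\,p\alpha_1+p^2]$, so their ratio tends to 2.

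In the notation of Lemma \ref{lem:key}, the covariances are $\Sigma_0=\Sigma+\delta\Gamma_1$ and $\Sigma_1=\Sigma+2\delta\Gamma_1$. By \eqref{KL}, for every realization of the design, the divergence is at most $\delta^2\|Q\|_F^2/2$. Along any subsequence on which $N=O(\bk\ell)$, Lemma \ref{lem:key} and \eqref{r} give
\[
\delta\|Q\|_F\le\frac{80N}{\bk r^4}+\frac{5e^{9r}\sqrt N}{\bk}=O\big(1+\bk^{-1/4}\log^2\bk\big)=O(1).
\]

\medskip
\emph{Necessity in (c).} Use the same priors as in (b), and condition on the data and on any randomness in the rule that selects subsamples. The second Gaussian experiment is obtained from the first by adding $\sqrt{\delta/k}\,W\gamma$ to the vector $Y$ of base learners, where $\gamma\sim\mathcal N(0,I_n)$ is independent.

Let $\Sigma_0=\Lambda\Lambda^T$ be the lower triangular Cholesky factorization. Put $\xi=\Lambda^{-1}Y$, and let $z_t^T$ be row $t$ of $\sqrt{\delta/k}\,\Lambda^{-1}W$. The vector $z_t$ depends only on $S_1,\dots,S_t$, so it is known before the $t$th fit. Given the past, $\xi_t$ is $\mathcal N(0,1)$ in the first experiment. Given the past and $\gamma$, it is $\mathcal N(\langle z_t,\gamma\rangle,1)$ in the second. Put $Z_t=\sum_{b\le t}z_bz_b^T$. Since $Z_N\preceq\delta Q$ and $\Sigma\succeq I$, on every sample path
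\[
\|Z_N\|_{\mathrm{op}}\le\epsilon:=\delta\big(16N/r^4+e^{9r}\big),\qquad \tr Z_N\le\delta N.
\]

In the second experiment, the posterior of $\gamma$ after $t$ fits is $\mathcal N(m_t,(I+Z_t)^{-1})$, and $(m_t)$ is a martingale. By the chain rule, the divergence of the second experiment from the first is
\[
\frac12\sum_t\E\big[\langle z_t,m_{t-1}\rangle^2+u_t-\log(1+u_t)\big],\qquad u_t=z_t^T(I+Z_{t-1})^{-1}z_t\le\|z_t\|^2\le\epsilon.
\]
The terms in $u_t$ sum to at most $\sum_tu_t^2\le\epsilon\delta N$. By the conditional Jensen inequality,
\[
\sum_t\E\langle z_t,m_{t-1}\rangle^2\le\E[m_N^TZ_Nm_N]\le\epsilon\,\E\|m_N\|^2=\epsilon\,\E\,\tr\{I-(I+Z_N)^{-1}\}\le\epsilon\delta N.
\]
So the divergence is at most $\epsilon\delta N$. By \eqref{r}, this is $O(1+\bk^{-3/4}\log^2\bk)=O(1)$ along any subsequence on which $N=O(\bk\sqrt\ell)$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop}:}
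Put $\delta=5/\bk$, and choose $h\to\infty$ with $h\le n$ and $\delta Nph\to0$. Each observation is a pair $(x,e)$, coded as a real number, where $x$ is uniform on $[M]$ and $e$ is an independent Bernoulli$(h/n)$ mark. For $\alpha\in\{\delta,2\delta\}$, draw i.i.d.\ standard normal variables $\gamma_1,\dots,\gamma_M$ and set
\[
s=\sqrt\alpha\sum_{i=1}^ke_i\gamma_{x_i}+\omega\Big(\sum_{i=1}^ke_i\Big)^{1/2},\qquad\omega\sim\mathcal N(0,1).
\]
As $M\to\infty$, the law of large numbers gives $\V(\U)\to p^2h\alpha$, $\kappa\to1+1/\alpha<\bk$ and $\E[g^4]/(n\zeta_1^2)\to3/h$. For $M$ large, both priors thus concentrate on the class defined by $\kappa\le\bk$ and $\E[g^4]\le4n\zeta_1^2/h$. Every sequence from this class satisfies \eqref{A1} and \eqref{A2}. An estimator consistent along all such sequences would be uniformly consistent on the class, and so would separate the priors.

Condition on the design and on data with distinct $x_i$. Base learners containing no marked point are zero. Let $N'$ be the number of the others, and divide each of them by the square root of its number of marked points. The resulting vector is $\mathcal N(0,I+\alpha H)$, where $H\succeq0$ has unit diagonal. If $\lambda_j$ are the eigenvalues of $H$, the left side of \eqref{KL} equals
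\[
\frac12\sum_j\frac{(\delta\lambda_j)^2}{(1+\delta\lambda_j)(1+2\delta\lambda_j)}\le\delta\,\tr H=\delta N'.
\]
The design is independent of the marks, so $\E[N']\le Nph$. The divergence therefore tends to zero, and the priors cannot be separated. \hfill$\blacksquare$

\end{document}
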